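\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Gp{\mathcal{G}_\bot}
\newcommand\Gt{\mathcal{G}}
\newcommand\Pa{\mathcal{P}^a}
\newcommand\calR{\mathcal{R}}
\newcommand\unrav{\mathcal{U}}
\newcommand\lab{\mathsf{lab}}
\newcommand\suc{\mathsf{suc}}
\newcommand\nd{\mathsf{node}}
\newcommand\bd{{\bot}\mbox{-}\mathsf{depth}}
\newcommand\simr{\mathsf{sim}_{\ddagger}}
\newcommand\ddr{\mathbf{d}_{\ddagger}}
\newcommand\tr[2]{#1{\ddagger}#2}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\Lub{\bigsqcup}
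\newcommand\Glb{\mathop{\mbox{\Large$\sqcap$}}\nolimits}

\title{A Short Proof that the Rigid Modes of Convergence\\
for Term Graph Rewriting Agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bahr equipped term graphs with a partial order and a metric, both called rigid. He showed that the order forms a complete semilattice, that the metric is complete, and that metric convergence of reductions is exactly partial order convergence restricted to total term graphs.

We give a short, self-contained proof of these results in their full generality. It rests on two observations. Once each node is named by its set of acyclic positions, a single reduced product yields all the least upper bounds that are needed. Moreover, the truncation that defines the metric is the least approximation that is free of $\bot$ up to a given depth. The comparison with convergence on terms follows as well.
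\end{abstract}

\section{Introduction}

An infinite computation can have a well-defined result. For instance, the rule $a\to f(a)$ generates the reduction
\[
a\to f(a)\to f(f(a))\to\dots,
\]
which approaches the infinite term $f(f(f(\dots)))$. Infinitary term rewriting has two ways of making this precise: as a limit in a metric space~\cite{kennaway}, or as a limit inferior in a partial order in which a symbol $\bot$ marks missing information. The two agree as long as no $\bot$ occurs~\cite{bahr14}.

\emph{Term graphs} add sharing and cycles to terms. The main theorem of Bahr~\cite[Theorem~8.10]{bahr12} is that the agreement survives this generalisation, provided one uses his \emph{rigid} partial order and \emph{rigid} metric. In this paper we prove that theorem from the definitions, together with the two completeness theorems on which it depends.

\subsection{Motivation}

The proof in~\cite{bahr12} is long for two reasons.

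The first is the existence of limits inferior. Least upper bounds are constructed twice. For directed sets, the construction uses a theory of labelled quotient trees and a characterisation of rigidity in that language. For compatible pairs, it glues two graphs together, which is verified in Appendix~A of that paper. An order-theoretic criterion then combines the two.

The second is the link between the order and the metric. It is obtained by showing that a rigid homomorphism induces an isomorphism between suitable truncations of its source and its target. This takes several lemmas on depths and, in Appendix~B, a case analysis that transports the retained nodes and the fringe nodes of a truncation in both directions.

We replace each of these two developments by one lemma.

\subsection{Contributions \& Related Work}

\subsubsection{Contributions}

The order and the metric are those of~\cite{bahr12}. Term graphs may be infinite and cyclic, and reductions may have any ordinal length. No result from the literature on terms or term graphs is assumed.
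\begin{enumerate}[(i)]
\item We give one construction of the least upper bound of any set whose finite subsets are bounded (Lemma~\ref{lem:lub}). The complete semilattice structure is then immediate (Theorem~\ref{thm:semilattice}).
\item We show directly that each rigid truncation is the least element of a simply described set (Lemma~\ref{lem:trunc}). This is the only property of truncations that the main proof uses.
\item We deduce that the metric is complete (Theorem~\ref{thm:lim}) and that metric convergence is the total fragment of partial order convergence (Theorem~\ref{thm:main}).
\item We also recover conservativity over terms and preservation of convergence under unravelling (Proposition~\ref{prop:terms} and Theorem~\ref{thm:unrav}).
\end{enumerate}

\subsubsection{Related Work}

The definitions and the four theorems below are due to Bahr~\cite{bahr11,bahr12}, and we know of no earlier proof other than his. We keep the last part of his strategy: expressing similarity as the $\bot$-depth of a greatest lower bound, obtaining metric limits as limits inferior, and using finiteness of arities for the converse. The statement of Lemma~\ref{lem:trunc} can be deduced from Lemmas~6.2, 6.8 and~6.10 of~\cite{bahr12}, and its first step resembles the proofs of the first two. Our point is that it has a direct proof, which makes the difficult Lemma~6.10 unnecessary.

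Bahr also studied a \emph{simple} order and metric on term graphs~\cite{bahrsimple,bahr13}. These are easier to handle, but they are different structures, and the correspondence proved here is false for them.

Naming a node by the set of all its positions is standard~\cite{plump,bahr12}; we use only the acyclic ones. Reduced products come from model theory~\cite{frayne}, and our filter is modelled on the one in the ultraproduct proof of compactness. General methods for deriving complete metrics from complete partial orders, by means of length functions or families of projections, were developed by Baier and Majster-Cederbaum~\cite{baier}.

\subsection{Overview}

Sections~\ref{sec:prelim} and~\ref{sec:graphs} fix the terminology. The two key lemmas are proved in Sections~\ref{sec:order} and~\ref{sec:metric}. Section~\ref{sec:compare} compares the two modes of convergence for sequences, and Section~\ref{sec:rewriting} does so for reductions. Section~\ref{sec:terms} relates them to terms.

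\section{Preliminaries}
\label{sec:prelim}

Sequences $(a_\iota)_{\iota<\alpha}$ are indexed by an ordinal $\alpha>0$. A \emph{tail} is a set $\{a_\iota\mid\beta\le\iota<\alpha\}$ with $\beta<\alpha$. In a metric space, a sequence \emph{converges} to $a$ if each ball around $a$ contains a tail, and it is \emph{Cauchy} if it has tails of arbitrarily small diameter. The space is \emph{complete} if all Cauchy sequences converge. An \emph{ultrametric} is a metric with $\mathbf d(x,z)\le\max\{\mathbf d(x,y),\mathbf d(y,z)\}$.

A subset $G$ of a partially ordered set is \emph{consistent} if every finite subset of $G$ has an upper bound, and \emph{directed} if every finite subset has an upper bound in $G$. A \emph{complete semilattice} has a least element, a least upper bound (\emph{lub}) $\Lub G$ for each directed $G$, and a greatest lower bound (\emph{glb}) $\Glb G$ for each non-empty $G$. In it, the glbs of the tails of a sequence form a chain, so we can put
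\[
\liminf_{\iota\to\alpha}a_\iota=\Lub_{\beta<\alpha}\Glb_{\beta\le\iota<\alpha}a_\iota .
\]

\section{Term Graphs \& Their Positions}
\label{sec:graphs}

Fix a signature $\Sigma$, i.e.\ a set of symbols of finite arity. Let $\Sigma_\bot$ be its extension by a new nullary symbol $\bot$.

\begin{definition}[term graphs]
A \emph{term graph} $g$ consists of a set $N^g$ of nodes, a root $r^g\in N^g$ and, for each node $n$, a label $\lab^g(n)\in\Sigma_\bot$ and successors $\suc^g_i(n)\in N^g$, one for each natural number $i$ below the arity of the label. Every node must be reachable from the root. The pair $(n,i)$ is an \emph{edge} with source $n$ and target $\suc_i^g(n)$. A node is \emph{proper} if its label is not $\bot$, and $g$ is \emph{total} if all its nodes are proper.
\end{definition}

\begin{definition}[positions, depth]
A finite sequence $\pi=\seq{i_1,\dots,i_l}$, $l\ge0$, is a \emph{position} of $g$ if the nodes $n_0=r^g$ and $n_j=\suc^g_{i_j}(n_{j-1})$, $1\le j\le l$, are defined. We say that $\pi$ \emph{passes} $n_0,\dots,n_l$ and is a position of the node $\nd_g(\pi)=n_l$. Its label is that of $n_l$. It is \emph{proper} if $n_l$ is proper, and \emph{acyclic} if $n_0,\dots,n_l$ are distinct. We write $\Pa_g(n)$ for the set of acyclic positions of $n$.

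The \emph{depth} of a node is the length of a shortest position of it. We write $\bd(g)$ for the least depth of a node labelled $\bot$, with $\bd(g)=\omega$ if $g$ is total.
\end{definition}

Since $\bot$ is nullary, a proper position passes only proper nodes.

\subsection{Homomorphisms}

\begin{definition}[rigid $\bot$-homomorphisms]
A \emph{$\bot$-homomorphism} $\phi\colon g\to h$ is a map $N^g\to N^h$ with $\phi(r^g)=r^h$ such that, for all proper nodes $n$ and all edges $(n,i)$ of $g$,
\[
\lab^h(\phi(n))=\lab^g(n)\qquad\text{and}\qquad
\suc^h_i(\phi(n))=\phi(\suc^g_i(n)).
\]
It is \emph{rigid} if $\Pa_h(\phi(n))=\Pa_g(n)$ for all proper nodes $n$ of $g$.
\end{definition}

By induction on its length, each position $\pi$ of $g$ is then a position of $h$, and
\begin{equation}
\label{eq:hom}
\phi(\nd_g(\pi))=\nd_h(\pi).
\end{equation}
In particular, there is at most one $\bot$-homomorphism from $g$ to $h$.

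\subsection{Naming Nodes}

Term graphs are considered up to isomorphism, i.e.\ up to renaming of nodes, so we are free to choose representatives. In a term graph $g$, the sets $\Pa_g(n)$ are pairwise disjoint. They are non-empty because shortest positions are acyclic. We may therefore rename the nodes so that
\begin{equation}
\label{eq:name}
n=\Pa_g(n)\qquad\text{for all }n\in N^g .
\end{equation}
Isomorphisms preserve acyclic positions, so each isomorphism class has exactly one member satisfying~\eqref{eq:name}. Let $\Gp$ be the set of these representatives and $\Gt$ the subset of total ones. A term graph constructed with other nodes stands for its representative.

With this choice, \emph{a $\bot$-homomorphism between members of $\Gp$ is rigid iff it maps each proper node to itself}.

\section{The Rigid Partial Order}
\label{sec:order}

In this section we show that limits inferior of term graphs exist.

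\begin{definition}[rigid partial order]
For $g,h\in\Gp$, we write $g\le h$ if there is a rigid $\bot$-homomorphism from $g$ to $h$. We denote it by $\phi_{g,h}$.
\end{definition}

This relation is clearly reflexive and transitive. If $g\le h\le g$, then $\phi_{g,h}$ and $\phi_{h,g}$ are mutually inverse by~\eqref{eq:hom}. Both preserve proper labels, so they are isomorphisms and $g=h$. The least element is the one-node graph $\bot$.

\begin{lemma}[proper positions]
\label{lem:basic}
Let $g\le h$.
\begin{enumerate}[\rm(i)]
\item A proper position of $g$ passes the same nodes, with the same labels, in $g$ and in $h$.
\item Every position of $h$ of length less than $\bd(g)$ is a proper position of $g$.
\item $\bd(g)\le\bd(h)$, and $g=h$ if $g$ is total.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) follows from~\eqref{eq:hom}, since $\phi_{g,h}$ fixes proper nodes. For (ii), use induction on the length. The empty sequence is a position of $g$. If $\pi\cdot\seq i$ is a position of $h$ and $\pi$ is proper in $g$, then $\pi$ has the same label in both graphs, so $\pi\cdot\seq i$ is a position of $g$. In either case the bound on the length makes the position proper. Finally, (i) and (ii) give (iii).
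\end{proof}

\subsection{Least Upper Bounds}

The lub of a set $G$ should consist of the proper nodes of the members of $G$, with two edges sharing a target whenever finitely many members force this. We take this description as the construction. Every question about the result can then be settled inside an upper bound of a finite subset of $G$.

\begin{lemma}[consistent sets have lubs]
\label{lem:lub}
Every consistent set $G\subseteq\Gp$ has a lub $u$. If $G$ is directed, then any finitely many proper positions of $u$ are proper positions of a single member of $G$.
\end{lemma}
\begin{proof}
Say that a statement holds for \emph{almost all} $k\in\Gp$ if it holds for all upper bounds $k$ of some finite subset of $G$. Such statements are closed under finite conjunction. Each of them holds for every upper bound of $G$ and, by consistency, for at least one $k$. For each $g\in G$, we have $g\le k$ for almost all $k$.

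\emph{Construction.}
Consider families of nodes $x_k\in N^k$, given for almost all $k$. Identify two families if they agree for almost all $k$, and call the classes $[x_k]$ \emph{germs}. Let $D$ be the set of all proper nodes of members of $G$. Each $n\in D$ is a node of almost all $k$, with one and the same label. It thus defines a constant germ $[n]$, and distinct elements of $D$ define distinct germs. Give $[n]$ that label and the successors
\[
\suc_i([n])=[\suc^k_i(n)].
\]
Label all other germs $\bot$. Let $u$ be the term graph of the germs reachable from the root $[r^k]$.

For $g\in G$, the map $\phi_g(m)=[\phi_{g,k}(m)]$ sends each proper node $n$ to $[n]$. It is a $\bot$-homomorphism $g\to u$, because each of the required equations holds for almost all $k$. In particular, $[n]$ is a node of $u$ for every $n\in D$.

\emph{Positions.}
A proper position $\pi=\seq{i_1,\dots,i_l}$ of $u$ passes germs $[n_0],\dots,[n_l]$ with $n_j\in D$. This amounts to the finitely many equations $[r^k]=[n_0]$ and $[\suc^k_{i_j}(n_{j-1})]=[n_j]$. Hence
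\begin{equation}
\label{eq:transfer}
\text{for almost all $k$, $\pi$ is a proper position of $k$ that passes $n_0,\dots,n_l$.}
\end{equation}
Choosing one such $k$, we see that $\pi$ is acyclic in $u$ iff it is acyclic in $k$, that is, iff $\pi\in\Pa_k(n_l)=n_l$. Moreover, if $n$ is a proper node of $g\in G$, then every $\pi\in n$ is a position of $n$ in $g$, and so of $[n]$ in $u$. Therefore $\Pa_u([n])=n$ for all $n\in D$.

\emph{Conclusion.}
This equation says that each $\phi_g$ is rigid, so $u$ is an upper bound of $G$. If $h$ is any upper bound of $G$, then whatever holds for almost all $k$ holds for $h$. Thus evaluation $[x_k]\mapsto x_h$ is a well-defined $\bot$-homomorphism $u\to h$. It sends $[n]$ to $n$ for $n\in D$, so it is rigid and $u\le h$.

If $G$ is directed, whatever holds for almost all $k$ holds for some $k\in G$. The last claim therefore follows from~\eqref{eq:transfer}.
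\end{proof}

\begin{example}
The following pair is used in~\cite{bahr12} to explain why a second construction is needed there. Let $g$ and $h$ have a root $r$ with a binary label $f$. In $g$, the successors of $r$ are $r$ itself and a $\bot$-node. In $h$, both are the same $\bot$-node. Every common upper bound $k$ satisfies $r=\suc^k_0(r)=\suc^k_1(r)$. These three germs thus coincide, and the lub is one node with two loops.
\end{example}

\subsection{The Semilattice Structure}

\begin{theorem}[complete semilattice]
\label{thm:semilattice}
$(\Gp,\le)$ is a complete semilattice.
\end{theorem}
\begin{proof}
Directed sets are consistent. The set $L$ of lower bounds of a non-empty set $G$ is bounded by each member of $G$. So $\Lub L$ exists and lies below each member of $G$, which makes it the glb of $G$.
\end{proof}

\begin{corollary}[$\bot$-depth of directed lubs]
\label{cor:depth}
If $G$ is directed, $d<\omega$ and $\bd(\Lub G)\ge d$, then $\bd(g)\ge d$ for some $g\in G$.
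\end{corollary}
\begin{proof}
As arities are finite, $\Lub G$ has finitely many positions of length less than $d$. They are proper, so by Lemma~\ref{lem:lub} they are all proper in some $g\in G$. Since $g\le\Lub G$, they include all positions of $g$ of length less than $d$.
\end{proof}

\section{The Rigid Metric}
\label{sec:metric}

Like the metric on terms~\cite{arnold}, the rigid metric compares truncations. We recall them from~\cite[Definition~6.1]{bahr12} and then describe them purely in terms of the order.

\subsection{Truncations as Least Approximations}

\begin{definition}[rigid truncation]
Let $h\in\Gt$ and $0<d<\omega$. A node $n$ is an \emph{acyclic predecessor} of $m$ if $n=\nd_h(\pi)$ for some $\pi\cdot\seq j\in\Pa_h(m)$. The \emph{retained} nodes form the least set that contains all nodes of depth less than $d$ and is closed under acyclic predecessors. An edge with retained source $n$ and target $m$ is \emph{kept} if
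\begin{center}
$m$ is retained, and $n$ has depth less than $d-1$ or is an acyclic predecessor of $m$.
\end{center}
Otherwise it is \emph{cut}. The \emph{rigid truncation} $\tr hd$ has the root of $h$, the retained nodes with their labels, and the kept edges. Each cut edge is redirected to a new $\bot$-node of its own, called a \emph{fringe node}. We also put $\tr h0=\bot$ and $\tr h\omega=h$.
\end{definition}

\begin{lemma}[truncations are least approximations]
\label{lem:trunc}
For $h\in\Gt$ and $d\le\omega$, the truncation $\tr hd$ is the least element of $\{g\in\Gp\mid g\le h,\ \bd(g)\ge d\}$.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial, and for $d=\omega$ the set is $\{h\}$ by Lemma~\ref{lem:basic}(iii). Let $0<d<\omega$ and $t=\tr hd$.

\emph{Step 1: retained nodes keep their names, and $\bd(t)\ge d$.}
Let $m$ be retained. Along an acyclic position of $m$ in $h$, each node is an acyclic predecessor of the next. So all these nodes are retained and all the edges used are kept. Conversely, a position of $m$ in $t$ meets no fringe node, so it passes the same nodes in $h$. Thus $m$ is reachable in $t$ and $\Pa_t(m)=\Pa_h(m)=m$. In particular, $m$ has the same depth in $t$ and in $h$. An edge whose source has depth less than $d-1$ has a retained target and is kept. Hence fringe nodes, the only $\bot$-nodes of $t$, have depth at least $d$.

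\emph{Step 2: if $g\le h$ and $\bd(g)\ge d$, then $t\le g$.}
The following positions of $h$ are proper positions of $g$:
\begin{enumerate}[(a)]
\item those of length less than $d$, by Lemma~\ref{lem:basic}(ii);
\item those in $\Pa_h(m)$ for a proper node $m$ of $g$, because $\Pa_h(m)=m=\Pa_g(m)$.
\end{enumerate}
By Lemma~\ref{lem:basic}(i), they pass the same nodes in $g$ and in $h$, and these nodes are proper in $g$. So the proper nodes of $g$, viewed in $h$, include all nodes of depth less than $d$ by (a), and are closed under acyclic predecessors by (b). They therefore include all retained nodes.

Every kept edge $(n,i)$, with target $m$ say, is the last edge of a position of type (a) or (b). Indeed, if $n$ has depth less than $d-1$, append $i$ to a shortest position of $n$. If $n$ is an acyclic predecessor of $m$, witnessed by $\pi\cdot\seq j$, take $\pi\cdot\seq i$, which passes the same nodes. Hence $\suc^g_i(n)=m$.

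Now map each retained node to itself, and the fringe node of a cut edge $(n,i)$ to $\suc_i^g(n)$. By the above, this is a $\bot$-homomorphism $t\to g$. It is rigid by Step~1.

Finally, Step~2 with $g=h$ gives $t\le h$, so $t$ itself belongs to the set.
\end{proof}

\subsection{Deriving the Metric}

\begin{definition}[rigid distance]
For $g,h\in\Gt$, let $\simr(g,h)=\max\{d\le\omega\mid\tr gd=\tr hd\}$ and $\ddr(g,h)=2^{-\simr(g,h)}$, where $2^{-\omega}=0$.
\end{definition}

\begin{proposition}[rigid ultrametric]
\label{prop:metric}
The maximum above exists, $\ddr$ is an ultrametric on $\Gt$, and for all $g,h\in\Gt$ and $d\le\omega$,
\[
\ddr(g,h)\le2^{-d}\iff\tr gd=\tr hd\iff\bd(g\sqcap h)\ge d.
\]
\end{proposition}
\begin{proof}
We start with the second equivalence. If $\tr gd=\tr hd$, this graph lies below $g\sqcap h$ and has $\bot$-depth at least $d$, so Lemma~\ref{lem:basic}(iii) applies. Conversely, let $\bd(g\sqcap h)\ge d$. Lemma~\ref{lem:trunc} for $g$ gives $\tr gd\le g\sqcap h\le h$. The same lemma for $h$ then gives $\tr hd\le\tr gd$, and equality follows by symmetry.

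So the maximum exists and equals $\bd(g\sqcap h)$, which yields the first equivalence. Consequently, $\ddr(g,h)\le2^{-d}$ defines an equivalence relation for each $d$, and it is equality for $d=\omega$. That is, $\ddr$ is an ultrametric.
\end{proof}

\section{Limits vs.\ Limits Inferior}
\label{sec:compare}

The two modes of convergence can now be compared without looking at nodes or edges.

\begin{theorem}[limit = total limit inferior]
\label{thm:lim}
Let $(g_\iota)_{\iota<\alpha}$ be a sequence in $\Gt$, and let $h$ be its limit inferior in $\Gp$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the sequence is Cauchy;
\item $h$ is total;
\item the sequence converges in $(\Gt,\ddr)$.
\end{enumerate}
In that case its limit is $h$. In particular, $(\Gt,\ddr)$ is complete.
\end{theorem}
\begin{proof}
Let $h_\beta=\Glb_{\beta\le\iota<\alpha}g_\iota$, so that $h$ is the lub of the chain $(h_\beta)_{\beta<\alpha}$.

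(a)$\Rightarrow$(b). Let $d<\omega$. By Proposition~\ref{prop:metric}, there is a $\beta$ with $\tr{g_\beta}d=\tr{g_\iota}d\le g_\iota$ for all $\iota\ge\beta$. Hence $\tr{g_\beta}d\le h_\beta\le h$, and so $\bd(h)\ge d$. As $d$ was arbitrary, $h$ is total.

(b)$\Rightarrow$(c). Let $d<\omega$. By Corollary~\ref{cor:depth}, some $h_\beta$ has $\bot$-depth at least $d$. For all $\iota\ge\beta$ we have $h_\beta\le g_\iota\sqcap h$, and thus $\ddr(g_\iota,h)\le2^{-d}$ by Lemma~\ref{lem:basic}(iii) and Proposition~\ref{prop:metric}. So the sequence converges to $h$.

(c)$\Rightarrow$(a) holds in every metric space.
\end{proof}

\section{Convergence of Term Graph Reductions}
\label{sec:rewriting}

A term graph rewriting system $\calR$ over $\Sigma$ determines rewrite steps on $\Gt$; see~\cite{barendregt,bahr12}. The same rules, read over $\Sigma_\bot$, form a system $\calR_\bot$ with steps on $\Gp$. The steps of $\calR$ are thus the steps of $\calR_\bot$ between total term graphs. Nothing else about the definition of a step matters here.

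A \emph{reduction} is a sequence of steps $S=(g_\iota\to g_{\iota+1})_{\iota<\alpha}$ starting from $g_0$, where we allow $\alpha=0$. Its term graphs form a sequence $(g_\iota)_{\iota<\widehat\alpha}$, with $\widehat\alpha=\alpha$ if $\alpha$ is a limit ordinal and $\widehat\alpha=\alpha+1$ otherwise.

\begin{definition}[convergence of reductions]
A reduction $S$ in $\calR$ is \emph{$m$-continuous} if $\lim_{\iota\to\lambda}g_\iota=g_\lambda$ for all limit ordinals $\lambda<\alpha$. It \emph{$m$-converges} to $h\in\Gt$ if, in addition, $\lim_{\iota\to\widehat\alpha}g_\iota=h$. For reductions in $\calR_\bot$ and $h\in\Gp$, \emph{$p$-continuity} and \emph{$p$-convergence} are defined likewise, with $\liminf$ in place of $\lim$. We add the words \emph{in $\Gt$} if all $g_\iota$, and in the case of convergence also $h$, are total.
\end{definition}

\begin{theorem}[total $p$-convergence = $m$-convergence]
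\label{thm:main}
Let $S$ be a reduction in a term graph rewriting system.
\begin{enumerate}[\rm(i)]
\item $S$ $p$-converges to $h$ in $\Gt$ iff $S$ $m$-converges to $h$.
\item $S$ is $p$-continuous in $\Gt$ iff $S$ is $m$-continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
On either side of each equivalence, all term graphs involved are total. By Theorem~\ref{thm:lim}, a total term graph is the limit inferior of a sequence in $\Gt$ iff it is its limit. Apply this to $(g_\iota)_{\iota<\lambda}$ for each limit ordinal $\lambda<\alpha$ and, for (i), also to $(g_\iota)_{\iota<\widehat\alpha}$.
\end{proof}

\section{Term Graphs vs.\ Terms}
\label{sec:terms}

The proof of the main theorem is now complete. The same tools also give the results of~\cite{bahr12} that connect convergence on term graphs with convergence on terms.

A \emph{term} is a term graph in which each node has only one position. The node at $\pi$ is then $\{\pi\}$. For terms, $s\le t$ holds iff each proper position of $s$ is a position of $t$ with the same label, since the inclusion of nodes is then a rigid $\bot$-homomorphism. This is the usual order on partial terms.

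In a total term, truncation at $0<d<\omega$ retains exactly the nodes of depth less than $d$ and cuts exactly the edges into depth $d$. So $\ddr$ restricts to the usual metric on terms.

\begin{proposition}[conservativity]
\label{prop:terms}
Limits inferior of sequences of terms, and limits of sequences of total terms, are the same whether they are taken among terms or among term graphs.
\end{proposition}

For the proof, let the \emph{unravelling} $\unrav(g)$ be the term with the same positions and labels as $g$. The map $\unrav$ fixes terms, and it is monotone by Lemma~\ref{lem:basic}(i).

\begin{proof}
By~\eqref{eq:hom}, a term graph below a term is a term. So the glb of a non-empty set of terms is a term. If $u$ is the lub of a set of terms, then $\unrav(u)$ is an upper bound too, so $u\le\unrav(u)$ and $u$ is a term. This settles limits inferior. By Theorem~\ref{thm:lim}, a limit of total terms is then a term as well.
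\end{proof}

\begin{theorem}[preservation under unravelling]
\label{thm:unrav}
Every sequence $(g_\iota)_{\iota<\alpha}$ in $\Gp$ satisfies
\[
\unrav\bigl(\liminf_{\iota\to\alpha}g_\iota\bigr)\le\liminf_{\iota\to\alpha}\unrav(g_\iota).
\]
If the sequence lies in $\Gt$ and converges to $h$, then $(\unrav(g_\iota))_{\iota<\alpha}$ converges to $\unrav(h)$.
\end{theorem}
\begin{proof}
Call the two sides $s$ and $t$; both are terms. Let $h_\beta=\Glb_{\beta\le\iota<\alpha}g_\iota$. By Lemmas~\ref{lem:lub} and~\ref{lem:basic}(i), a proper position of $s$ occurs with the same label in some $h_\beta$. We have $\unrav(h_\beta)\le\unrav(g_\iota)$ for all $\iota\ge\beta$, and hence $\unrav(h_\beta)\le t$. So the position has that label in $t$, which proves $s\le t$.

If the sequence converges to $h$, then $s=\unrav(h)$ by Theorem~\ref{thm:lim}. This term is total, so $s=t$ by Lemma~\ref{lem:basic}(iii). Now apply Theorem~\ref{thm:lim} to the unravelled sequence.
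\end{proof}

\section{Conclusions \& Future Work}

The correspondence between the two rigid modes of convergence depends on little graph theory. Lemma~\ref{lem:lub} supplies limits inferior and shows that finitely many proper positions of a directed lub are already present in one of the graphs. Lemma~\ref{lem:trunc} shows that the rigid truncation, despite its intricate definition, is determined by the order and the $\bot$-depth. The rest is order theory.

We have treated weak convergence of first-order term graphs, which is the setting of~\cite{bahr12}. It would be interesting to know whether the two lemmas have counterparts for term graphs with binders. There, the property in Lemma~\ref{lem:trunc} could serve as the definition of truncation.

\begin{thebibliography}{99}

\bibitem{arnold}
A.~Arnold and M.~Nivat.
The metric space of infinite trees. Algebraic and topological properties.
\emph{Fundamenta Informaticae}, 3(4):445--476, 1980.

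\bibitem{bahr11}
P.~Bahr.
Modes of convergence for term graph rewriting.
In \emph{RTA 2011}, volume 10 of \emph{LIPIcs}, 2011.

\bibitem{bahrsimple}
P.~Bahr.
Infinitary term graph rewriting.
arXiv:1107.0666, 2011.

\bibitem{bahr12}
P.~Bahr.
Modes of convergence for term graph rewriting.
\emph{Logical Methods in Computer Science}, 8(2:06):1--60, 2012. arXiv:1205.0357.

\bibitem{bahr13}
P.~Bahr.
Convergence in infinitary term graph rewriting systems is simple (extended abstract).
In \emph{TERMGRAPH 2013}. arXiv:1302.6335.

\bibitem{bahr14}
P.~Bahr.
Partial order infinitary term rewriting.
\emph{Logical Methods in Computer Science}, 10(2:6):1--52, 2014. arXiv:1403.5644.

\bibitem{baier}
C.~Baier and M.~E. Majster-Cederbaum.
Metric semantics from partial order semantics.
\emph{Acta Informatica}, 34(9):701--735, 1997.

\bibitem{barendregt}
H.~P. Barendregt, M.~C. J.~D. van Eekelen, J.~R.~W. Glauert, J.~R. Kennaway, M.~J. Plasmeijer, and M.~R. Sleep.
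Term graph rewriting.
In \emph{PARLE 1987}, volume 259 of \emph{LNCS}, pages 141--158. Springer, 1987.

\bibitem{frayne}
T.~Frayne, A.~C. Morel, and D.~S. Scott.
Reduced direct products.
\emph{Fundamenta Mathematicae}, 51:195--228, 1962.

\bibitem{kennaway}
R.~Kennaway and F.-J. de~Vries.
Infinitary rewriting.
In Terese, editor, \emph{Term Rewriting Systems}, chapter~12, pages 668--711. Cambridge University Press, 2003.

\bibitem{plump}
D.~Plump.
Term graph rewriting.
In \emph{Handbook of Graph Grammars and Computing by Graph Transformation}, volume~2, pages 3--61. World Scientific, 1999.

\end{thebibliography}

\end{document}
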